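\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Ebar}{\overline{E}}
\newcommand{\Vbar}{\underline{V}}
\newcommand{\Wbar}{\underline{W}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The dilation theorem for the tetrablock]
{A short proof of the dilation theorem for the tetrablock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Bhattacharyya's theorem on dilating a tetrablock contraction $(A,B,P)$ on the minimal isometric dilation space of $P$.
\end{abstract}

\maketitle

\section{Introduction}

In the language of Arveson \cite{Arv}, a compact set $K \subset \mathbb C^n$ is a spectral set for commuting operators $T_1, \ldots, T_n$ on a Hilbert space $\cH$ when it contains their Taylor spectrum and $\| f(T_1, \ldots, T_n) \| \le \sup_K |f|$ for every rational function $f$ without poles on $K$. Commuting operators $V_1, \ldots, V_n$ on a space $\cK \supset \cH$ dilate the given ones when
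\begin{equation} \label{dilation}
P_{\cH} V_1^{k_1} \cdots V_n^{k_n} |_{\cH} = T_1^{k_1} \cdots T_n^{k_n} \qquad (k_1, \ldots, k_n \ge 0).
\end{equation}
Minimality means that the spaces $V_1^{k_1} \cdots V_n^{k_n} \cH$ have dense span in $\cK$. One would like a dilation that extends to a normal tuple with spectrum in the distinguished boundary of $K$. This note concerns the closed tetrablock
$$ \Ebar = \{ (m_{11}, m_{22}, \det M) : M = [m_{ij}] \mbox{ is a } 2 \times 2 \mbox{ matrix with } \| M \| \le 1 \} $$
of Abouhajar, White and Young \cite{AWY}. According to a recent preprint of Mandal and Ray \cite{MR}, such a dilation does not always exist for this set.

The basic positive result is due to Bhattacharyya \cite[Theorem 6.1]{Bh}. He attaches two fundamental operators $F_1$ and $F_2$ to a triple $(A,B,P)$ having $\Ebar$ as a spectral set. He shows that a dilation of the desired kind, with the minimal isometric dilation of $P$ as its third member, exists exactly when
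\begin{equation} \label{conditions}
[F_1, F_2] = 0 \quad \mbox{and} \quad [F_1, F_1^*] = [F_2, F_2^*],
\end{equation}
where $[X,Y] = XY - YX$. It is then unique and is given by an explicit formula. The closest earlier treatments are these.

\begin{enumerate}
\item The proof in \cite{Bh} rests on the operator theory of the symmetrized bidisc \cite{AY, BPS}. It establishes a second pair of operator equations for $F_1$ and $F_2$, a uniqueness theorem for that pair, and a formula for $A^*A - B^*B$. These are used to compare block matrices entry by entry. The normal extension comes from Stampfli's theorem on hyponormal operators, a Wold decomposition for triples and the description of the commutant of a shift.

\item Bhattacharyya, Shyam Roy and Yadav \cite{BSY} show that the explicit formula and its uniqueness make sense without any commutativity.

\item Ball and Sau \cite{BS} obtain the fundamental operators directly. They recover the existence and uniqueness of the dilation, in terms of the adjoint triple, from a Douglas-type functional model built with a canonical tetrablock unitary. They quote the characterization of tetrablock isometries from \cite{Bh}.
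\end{enumerate}

We prove the whole theorem, including the existence of $F_1$ and $F_2$, with none of the auxiliary results in (1) and with no functional model. The main point is that the commutator $C = [V_1, V_2]$ of the proposed dilation satisfies
$$ C^* = V_3^{*2} C. $$
The conditions \eqref{conditions} say that $C$ vanishes on $\cH^\perp$, so $C^*$ vanishes there too. The relation $AB = BA$ says that $C^*$ vanishes on $\cH$. Hence $C = 0$. The normal extension is then obtained by extending the commutant of the one isometry $V_3$, and uniqueness by evaluating one inner product. Steps taken over from earlier work are credited, and proved, where they occur.

\section{Preliminaries}

The set $\Ebar$ lies in the closed tridisc and is symmetric in its first two coordinates. It is unchanged if only symmetric matrices $M$ are allowed, as in \cite{Bh}; see \cite[Theorem 2.4]{AWY}. By \cite[Theorem 7.1]{AWY}, its distinguished boundary is
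\begin{equation} \label{bE}
bE = \{ (x_1, x_2, x_3) : x_1 = \overline{x}_2 x_3, \ |x_2| \le 1, \ |x_3| = 1 \}.
\end{equation}

\begin{defn}
A commuting triple of bounded operators is
\begin{enumerate}
\item a tetrablock contraction if it has $\Ebar$ as a spectral set,
\item a tetrablock unitary if its members are normal and its Taylor spectrum lies in $bE$,
\item a tetrablock isometry if it extends to a tetrablock unitary.
\end{enumerate}
\end{defn}

The coordinate functions show that the members of a tetrablock contraction are contractions. For a contraction $P$ on $\cH$, we write $D_P = (I - P^*P)^{1/2}$ and $\cD_P = \overline{D_P \cH}$. We use three textbook facts; for the first two see \cite[Chapter I]{NF}.

\begin{enumerate}
\item[(a)] On $\cK = \cH \oplus \cD_P \oplus \cD_P \oplus \cdots$, Sch\"affer's operator
$$ V_3 (h_0, h_1, h_2, \ldots) = (Ph_0, D_P h_0, h_1, h_2, \ldots) $$
is a minimal isometric dilation of $P$. Any other one is equivalent to it by a unitary that fixes every vector of $\cH$.

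\item[(b)] An isometry $V$ on a space $\cK$ has a unitary extension $U$ on a space $\cL$ in which $\bigcup_{n \ge 0} U^{-n} \cK$ is dense. For example, restrict the unitary $\left( \begin{smallmatrix} V & I - VV^* \\ 0 & V^* \end{smallmatrix} \right)$ to the closure of this union.

\item[(c)] Commuting normal operators $N_1, N_2, N_3$ generate a commutative unital $C^*$-algebra. Their Taylor spectrum consists of the points $(\chi(N_1), \chi(N_2), \chi(N_3))$, where $\chi$ is a character of that algebra.
\end{enumerate}

\section{The fundamental operators of a tetrablock contraction}

The following is part of \cite[Theorem 3.5]{Bh}. We keep the test function used there and the idea of adding two inequalities. After that, polarization does the work of the symmetrized bidisc.

\begin{lem} \label{fundamental}
For a tetrablock contraction $(A,B,P)$, there are unique bounded operators $F_1$ and $F_2$ on $\cD_P$, called its fundamental operators, such that
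\begin{equation} \label{fe}
A - B^*P = D_P F_1 D_P \quad \mbox{and} \quad B - A^*P = D_P F_2 D_P.
\end{equation}
They satisfy
\begin{equation} \label{bound}
|\ip{F_1 d}{d}| + |\ip{F_2 d}{d}| \le \| d \|^2 \qquad (d \in \cD_P).
\end{equation}
\end{lem}

\begin{proof}
Fix $|z| < 1$ and let $\psi(x) = (x_1 - z x_3)/(1 - z x_2)$. As in \cite{AWY}, $|\psi| \le 1$ on $\Ebar$. Indeed, if $x$ comes from the contractive matrix $M$ and $v = m_{21}/(1 - z m_{22})$, then $M$ sends $(1, zv)$ to $(\psi(x), v)$, so that $|\psi(x)|^2 + |v|^2 \le 1 + |v|^2$. Thus $\psi(A,B,P)$ is a contraction, that is,
$$ \| (A - zP) h \| \le \| (I - zB) h \| \qquad (h \in \cH). $$
By continuity this holds for $|z| = 1$ too. Put $\Sigma_1 = A - B^*P$ and $\Sigma_2 = B - A^*P$. Squaring, expanding and choosing the best unimodular $z$ gives
$$ 2 |\ip{\Sigma_2 h}{h}| \le \| D_P h \|^2 + \| Bh \|^2 - \| Ah \|^2. $$
Add the same inequality for the tetrablock contraction $(B,A,P)$ to get
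\begin{equation} \label{forms}
|\ip{\Sigma_1 h}{h}| + |\ip{\Sigma_2 h}{h}| \le \| D_P h \|^2.
\end{equation}
By polarization, $|\ip{\Sigma_j h}{k}| \le \| D_P h \|^2 + \| D_P k \|^2$. Replacing $(h,k)$ by $(th, k/t)$ and taking the infimum over $t > 0$ improves the right side to $2 \| D_P h \| \| D_P k \|$. So $(D_P h, D_P k) \mapsto \ip{\Sigma_j h}{k}$ is a well defined bounded sesquilinear form on a dense subspace of $\cD_P$. It is represented by a unique bounded operator $F_j$ on $\cD_P$. This is \eqref{fe}, and \eqref{forms} becomes \eqref{bound}.
\end{proof}

\section{A lemma about commutators}

The rest of the argument is about triples of bounded operators satisfying
\begin{equation} \label{relations}
V_3^* V_3 = I, \qquad V_1 = V_2^* V_3, \qquad V_2 = V_1^* V_3.
\end{equation}
These are called Agler--Young isometries in \cite{BSY}. They need not commute. The next lemma replaces all of Section 4 of \cite{Bh}, as far as commutativity is concerned.

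\begin{lem} \label{key}
Let $V_1, V_2, V_3$ satisfy \eqref{relations} on $\cK$. Let $\cH$ be a closed subspace such that $\cH + V_3 \cK$ is dense in $\cK$ and every $[V_i, V_j]^*$ vanishes on $\cH$. Then
\begin{enumerate}
\item $V_1$ and $V_2$ commute with $V_3$,
\item if $[V_1, V_2]$ vanishes on $\cH^\perp$, then $[V_1, V_2] = 0$.
\end{enumerate}
\end{lem}

\begin{proof}
Taking adjoints in \eqref{relations} gives $V_3^* V_1 = V_2^*$ and $V_3^* V_2 = V_1^*$. Hence
$$ V_3^* [V_1, V_3] = V_2^* V_3 - V_1 = 0. $$
So $[V_1, V_3]^*$ vanishes on $V_3 \cK$ as well as on $\cH$, and is therefore zero. By symmetry, $[V_2, V_3] = 0$. This proves (1). Now that $V_3^*$ commutes with $V_2^*$, we have
$$ V_3^{*2} V_1 V_2 = V_3^* V_2^* V_2 = V_2^* V_3^* V_2 = V_2^* V_1^* = (V_1 V_2)^*. $$
Interchange the indices $1$ and $2$ and subtract to get $V_3^{*2} C = C^*$ for $C = [V_1, V_2]$. If $C$ vanishes on $\cH^\perp$, then $C^*$ vanishes on both $\cH^\perp$ and $\cH$. This proves (2).
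\end{proof}

\section{Tetrablock isometries and their unitary extensions}

We need the following form of \cite[Theorem 5.7]{Bh}. Its proof uses the classical device for extending commuting isometries to commuting unitaries; see \cite[Section I.6]{NF}. The device preserves inverses, so a bound on the spectral radius $r(\cdot)$ can be used as it stands.

\begin{lem} \label{isometry}
Every tetrablock isometry satisfies \eqref{relations}. Conversely, a commuting triple that satisfies \eqref{relations} and $r(V_2) \le 1$ is a tetrablock isometry.
\end{lem}

\begin{proof}
On $bE$ we have $x_1 = \overline{x}_2 x_3$ and $x_2 = \overline{x}_1 x_3$. By (c), a tetrablock unitary therefore satisfies \eqref{relations}. Written as equalities of inner products, such as $\ip{V_1 k}{l} = \ip{V_3 k}{V_2 l}$, these relations pass to joint invariant subspaces.

For the converse, let the triple act on $\cK$, and extend $V_3$ to $U$ on $\cL$ as in (b). For a bounded operator $X$ commuting with $V_3$, put
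$$ \widetilde X U^{-n} k = U^{-n} X k \qquad (k \in \cK, \ n \ge 0). $$
The definitions for $n$ and $n+1$ agree, because $U^{-n} k = U^{-n-1} V_3 k$ and $X V_3 = V_3 X$. Each has norm $\| X \|$, so $\widetilde X$ is a bounded extension of $X$ to $\cL$. The formula shows that $X \mapsto \widetilde X$ is a unital algebra homomorphism. Thus the operators $N_i = \widetilde V_i$ commute, and $N_3 = U$. For $|\lambda| > 1$, the image of $(V_2 - \lambda)^{-1}$ is an inverse of $N_2 - \lambda$, so $r(N_2) \le 1$. Moreover,
$$ \ip{N_1 U^{-n} k}{U^{-n} l} = \ip{V_1 k}{l} = \ip{V_3 k}{V_2 l} = \ip{N_3 U^{-n} k}{N_2 U^{-n} l} $$
for $k, l \in \cK$, whence $N_1 = N_2^* N_3$. Consequently $N_1^* = N_3^{-1} N_2$ and $N_2^* = N_1 N_3^{-1}$ commute with every $N_i$, and the $N_i$ are normal. By (c) and \eqref{bE}, their Taylor spectrum lies in $bE$.
\end{proof}

\section{Dilation}

\begin{thm}[Bhattacharyya] \label{main}
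Suppose $F_1$ and $F_2$ are the fundamental operators of a tetrablock contraction $(A,B,P)$ acting on $\cH$. Define a triple $\Vbar = (V_1, V_2, V_3)$ on $\cK = \cH \oplus \cD_P \oplus \cD_P \oplus \cdots$ by
\begin{align*}
V_1 (h_0, h_1, h_2, \ldots) &= (A h_0, \ F_2^* D_P h_0 + F_1 h_1, \ F_2^* h_1 + F_1 h_2, \ \ldots), \\
V_2 (h_0, h_1, h_2, \ldots) &= (B h_0, \ F_1^* D_P h_0 + F_2 h_1, \ F_1^* h_1 + F_2 h_2, \ \ldots), \\
V_3 (h_0, h_1, h_2, \ldots) &= (P h_0, \ D_P h_0, \ h_1, \ h_2, \ \ldots).
\end{align*}
\begin{enumerate}
\item If $[F_1, F_2] = 0$ and $[F_1, F_1^*] = [F_2, F_2^*]$, then $\Vbar$ is a tetrablock isometry and a minimal dilation of $(A,B,P)$.
\item Suppose a tetrablock isometry $\Wbar = (W_1, W_2, W_3)$ dilates $(A,B,P)$, and $W_3$ is a minimal isometric dilation of $P$. Then $\Wbar$ and $\Vbar$ are unitarily equivalent, and both commutator conditions in (1) hold.
\end{enumerate}
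\end{thm}

We first record what is true without the conditions \eqref{conditions}. Identify $\cH^\perp = \cD_P \oplus \cD_P \oplus \cdots$ with the Hardy space $H^2(\cD_P)$. With respect to $\cK = \cH \oplus \cH^\perp$,
\begin{equation} \label{triangular}
V_1 = \begin{pmatrix} A & 0 \\ * & M_{\varphi_1} \end{pmatrix}, \quad
V_2 = \begin{pmatrix} B & 0 \\ * & M_{\varphi_2} \end{pmatrix}, \quad
V_3 = \begin{pmatrix} P & 0 \\ * & M_z \end{pmatrix},
\end{equation}
where $\varphi_1(z) = F_1 + z F_2^*$, $\varphi_2(z) = F_2 + z F_1^*$ and $M$ denotes multiplication. So $\Vbar$ satisfies the identity \eqref{dilation}. Also, every $[V_i, V_j]^*$ vanishes on $\cH$, because $A$, $B$ and $P$ commute. On $\cH^\perp$, the operator $[V_1, V_2]$ is multiplication by
\begin{equation} \label{symbol}
[\varphi_1(z), \varphi_2(z)] = [F_1, F_2] + z \big( [F_1, F_1^*] - [F_2, F_2^*] \big) + z^2 [F_1, F_2]^*.
\end{equation}
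Next, as in \cite{Bh}, we have
$$ V_2^* (k_0, k_1, k_2, \ldots) = (B^* k_0 + D_P F_1 k_1, \ F_2^* k_1 + F_1 k_2, \ F_2^* k_2 + F_1 k_3, \ \ldots). $$
Substituting $(k_0, k_1, k_2, \ldots) = (P h_0, D_P h_0, h_1, \ldots)$ and using \eqref{fe} gives $V_2^* V_3 = V_1$. By symmetry, $V_1^* V_3 = V_2$. Thus \eqref{relations} holds. Finally, $\cH + V_3 \cK$ contains every $V_3^n \cH$ and so is dense by (a). Hence Lemma \ref{key} applies to $\Vbar$. In particular, $V_1$ and $V_2$ commute with $V_3$.

\medskip

{\em Proof of (1)}: By \eqref{symbol}, the commutator $[V_1, V_2]$ vanishes on $\cH^\perp$, so it is zero by Lemma \ref{key}. Thus $\Vbar$ is a dilation of $(A,B,P)$, and it is minimal because $V_3$ is. For a $\cD_P$-valued polynomial $f$, integration of \eqref{bound} against normalized arc length $m$ gives
$$ |\ip{M_{\varphi_2} f}{f}| \le \int_{|z|=1} \big( |\ip{F_2 f(z)}{f(z)}| + |\ip{f(z)}{F_1 f(z)}| \big) \, dm(z) \le \| f \|^2. $$
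So the numerical radius of $M_{\varphi_2}$, and with it the spectral radius, is at most $1$. Since $\| B \| \le 1$, the triangular form \eqref{triangular} shows that $V_2 - \lambda$ is invertible for $|\lambda| > 1$. By Lemma \ref{isometry}, $\Vbar$ is a tetrablock isometry.

\medskip

{\em Proof of (2)}: By (a), after a unitary equivalence that fixes every vector of $\cH$, we may assume that $\Wbar$ acts on $\cK$ and $W_3 = V_3$. By Lemma \ref{isometry}, $\Wbar$ satisfies \eqref{relations}. Let $(X,Y)$ be either $(V_1, V_2)$ or $(W_1, W_2)$. In both cases $X$ and $Y$ commute with $V_3$, we have $X = Y^* V_3$, and \eqref{dilation} holds. Therefore, for $h, k \in \cH$ and $m, n \ge 0$,
$$ \ip{X V_3^m h}{V_3^n k} =
\begin{cases}
\ip{X V_3^{m-n} h}{k} = \ip{A P^{m-n} h}{k} & \mbox{if } m \ge n, \\[1mm]
\ip{V_3^{m+1} h}{Y V_3^n k} = \ip{h}{B P^{n-m-1} k} & \mbox{if } m < n.
\end{cases} $$
The final expressions involve only $A$, $B$ and $P$, and the vectors $V_3^n h$ have dense span. Hence $W_1 = V_1$, and then $W_2 = W_1^* V_3 = V_2$. In particular, $V_1$ and $V_2$ commute. So the coefficients of \eqref{symbol} vanish, which is \eqref{conditions}. \qed

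\end{document}
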